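\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[onehalfspacing]{setspace}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tL}{\tilde{\Lambda}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Short Proof of Solvability for a Class of\\ Indefinite Stochastic Riccati Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\leftskip1truecm \rightskip1truecm \noindent \textbf{Abstract.}
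Qian and Zhou solved a class of indefinite stochastic Riccati equations by
passing to the equation for an inverse matrix. We give a short proof of their
theorem. A scalar cut-off makes the inverse equation Lipschitz, and one It\^{o}
identity shows that its solution is positive definite and is not affected by
the cut-off. This gives existence and uniqueness together, with no
approximating sequence and no control problem. The original statement needs
three corrections. We show by examples that it fails without any one of them,
and we determine what remains true under the original assumption on the
terminal value.

\leftskip0truecm \rightskip0truecm

\vskip0.5truecm

\noindent \textit{Key words.} Indefinite stochastic Riccati equation, backward
stochastic differential equation, truncation, strict local martingale

\vskip0.5truecm

\noindent \textit{AMS Classification.} 60H10, 60H30, 49N10

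\section{Introduction}

Linear--quadratic control with random coefficients leads to a matrix-valued
backward stochastic differential equation (BSDE), the stochastic Riccati
equation (SRE) of Bismut \cite{Bismut}. For a uniformly positive control weight
it was solved in special cases by Bismut and by Peng \cite{Peng}, and in general
by Tang \cite{Tang}. Chen, Li and Zhou \cite{CLZ} found that the control weight
may be indefinite when the control enters the noise. The equation then carries
a positivity constraint and need not have a solution. Sufficient conditions
were given by Hu and Zhou \cite{HZ03}, Qian and Zhou \cite{QZ}, Du \cite{Du},
and Sun, Xiong and Yong \cite{SXY}.

The equation considered in \cite{QZ} is driven by a one-dimensional Brownian
motion $W$ on $[0,T]$ and reads
\begin{equation}\label{sre}
\begin{aligned}
dP={}&\Lambda\,dW-\left[PA+A'P+C'PC+\Lambda C+C'\Lambda+Q\right]dt\\
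&+\left[PB+C'P+\Lambda\right]K^{-1}\left[B'P+PC+\Lambda\right]dt,
\qquad P(T)=H,
\end{aligned}
\end{equation}
with the constraint
\begin{equation}\label{con}
K=R+P>0.
\end{equation}
The unknowns are the $n\times n$ matrix processes $P$ and $\Lambda$, a prime
denotes the transpose, and no sign is imposed on $R$.

Under a structural condition on $R$, Qian and Zhou showed that $X=K^{-1}$
satisfies a closed BSDE with a single nonlinear term $X\tQ X$, where $\tQ\geq0$.
They solved it as the monotone limit of a sequence of linear BSDEs, and they
quoted uniqueness from a control argument in \cite{HZ03}.

We keep the inverse equation and replace its nonlinear term by
$\rho(X)^{2}X\tQ X$, where $\rho$ is a scalar cut-off. The new equation is
Lipschitz, so it has a unique solution. Because $\rho$ is a scalar, the new term
retains two properties of the old one. It is nonnegative, which bounds $X$ from
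above independently of the cut-off. It also has the form $X\Gamma+\Gamma'X$,
which bounds $X$ from below. The two bounds show that $\rho(X)=1$, and the
theorem follows. The proof occupies Sections \ref{s:linear} and \ref{s:proof}.
Section \ref{s:disc}, which the proof does not use, examines the hypotheses.

\section{The main result}\label{s:main}

Let $(\cF_t)$ be the augmented filtration of $W$. All processes are taken
progressively measurable. We write $\Sn$ for the symmetric $n\times n$ matrices
and $|\cdot|$ for the Euclidean (Frobenius) norm. The processes $A,B,C$ are
bounded and $n\times n$ matrix valued. The processes $Q,F,G$ and the
$\cF_T$-measurable variable $H$ are bounded and $\Sn$-valued, and
\[
R(t)=R(0)+\int_0^tF\,ds+\int_0^tG\,dW,\qquad R(0)\in\Sn .
\]
A \emph{solution} of the SRE is a pair $(P,\Lambda)$ of $\Sn$-valued processes,
square integrable for $dt\otimes d\mathbb{P}$ and with $P$ continuous, such that
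almost surely (\ref{con}) and the integral form of (\ref{sre}) hold on all of
$[0,T]$.

Define $\tA=A-BC$, $\tR=RB+C'R+G$ and
\begin{equation}\label{Qt}
\tQ=Q-F+C'RC+R(BC-A)+(C'B'-A')R .
\end{equation}
Suppose that $\tR=0$, and put $\tL=\Lambda+G$. Then
$PB+C'P+\Lambda=(KB+\tL)+C'K$, so the nonlinear term of (\ref{sre}) equals
\[
(KB+\tL)K^{-1}(B'K+\tL)+KBC+C'B'K+\tL C+C'\tL+C'KC .
\]
The rest of the drift of $K=R+P$ is
\[
-\left[KA+A'K+C'KC+\tL C+C'\tL\right]
+\left[F-Q+RA+A'R+C'RC+GC+C'G\right].
\]
The second bracket is $-\tQ$, because $G=-RB-C'R=-B'R-RC$. Hence (\ref{sre}) is
equivalent to
\begin{equation}\label{Keq}
dK=\tL\,dW-\left[K\tA+\tA'K+\tQ\right]dt+(KB+\tL)K^{-1}(B'K+\tL)\,dt
\end{equation}
with $K(T)=R(T)+H$.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item[\textup{(i)}] $\tR=0$ and $\tQ\geq0$;
\item[\textup{(ii)}] $R(T)+H>0$, and $\eta=(R(T)+H)^{-1}$ satisfies
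$\eta\geq\delta I$ for a constant $\delta>0$;
\item[\textup{(iii)}] $\eta\leq\kappa I$ for a constant $\kappa$.
\end{itemize}
Then the SRE (\ref{sre})--(\ref{con}) has exactly one solution $(P,\Lambda)$
with $(P+R)^{-1}$ bounded. For this solution $P+R$ is bounded as well.
\end{theorem}

This is Theorem 2.1 of \cite{QZ}, whose arXiv version we follow, with three
corrections. The statement is false if any one of them is omitted.
\begin{enumerate}
\item In \cite{QZ} the matrix $\tQ$ is printed with $+F$. The computation above
gives $-F$; see also Example \ref{ex:sign}.
\item Condition (iii) is not stated in \cite{QZ}, but the proof there uses it:
Lemma 4.2 of that paper requires a bounded terminal value. Without (iii) there
may be no solution (Example \ref{ex:none}).
\item Uniqueness is asserted in \cite{QZ} among all solutions. This fails even
for constant data (Example \ref{ex:two}).
\end{enumerate}
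Proposition \ref{unbdd} covers every case allowed by (i) and (ii) alone. It
shows that $P+R$ is bounded for every solution, and it gives a necessary and
sufficient condition for existence.

The existence statement has other proofs. For $R=0$ it goes back to Kohlmann
and Tang \cite{KT}. Du \cite[Section 3]{Du} obtains a more general result, with
the sign in (\ref{Qt}) and with condition (iii), from his theorem on
subsolutions. That theorem rests on solving a forward--backward system and
proving that its flow is invertible. One can also treat the inverse equation as
a definite Riccati equation. Such equations are usually solved by successive
linearisation \cite{Peng}, or by continuing a local solution with a bound taken
from the control problem, as in \cite{CFGT}. We use none of these results.

The ingredients of our argument are not new. The inverse equation, the
quadratic form in Section \ref{s:linear}, and the absorption of the quadratic
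term into a linear coefficient all appear in \cite{QZ}. Truncation is a standard
device, used for scalar Riccati equations and systems of them in
\cite{HZ05,HSX}. The simplification comes from applying the matrix bounds to the
truncated equation, whose solution is already available.

\section{A linear estimate}\label{s:linear}

For $x,z\in\Sn$ put
\[
\cL(x,z)=\tA x+x\tA'-BxB'+Bz+zB' .
\]
Suppose that an $\Sn$-valued process $X$ and an $\mathbb{R}^n$-valued process
$\xi$ satisfy
\begin{align}
dX&=Z\,dW+\left[\cL(X,Z)+S\right]dt,\label{lin}\\
d\xi&=-(\tA'+\Gamma)\xi\,dt-B'\xi\,dW\label{xi}
\end{align}
for some matrix processes $Z$, $S$ and $\Gamma$. In the product rule for
$\xi'X\xi$ the terms of $\cL$ cancel, and we are left with
\begin{equation}\label{ito}
d(\xi'X\xi)=\xi'(S-X\Gamma-\Gamma'X)\xi\,dt+\xi'(Z-BX-XB')\xi\,dW .
\end{equation}
For bounded $\Gamma$ let $c(\Gamma)=\esssup\,(2|\tA'+\Gamma|+|B|^2)$, the
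supremum being over $(t,\omega)$.

\begin{lemma}\label{bounds}
Let $(X,Z)$ satisfy (\ref{lin}) with $S$ bounded. Suppose that
$\delta I\leq X(T)\leq\kappa I$ and
$\E[\sup_t|X|^2+\int_0^T|Z|^2dt]<\infty$.
\begin{itemize}
\item[\textup{(a)}] If $S\geq0$, then $X\leq\kappa e^{c(0)T}I$ on $[0,T]$.
\item[\textup{(b)}] If $S=X\Gamma+\Gamma'X$ with $\Gamma$ bounded, then
$X\geq\delta e^{-c(\Gamma)T}I$ on $[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) take $\Gamma=0$. Fix $t$ and a unit vector $p$, and solve (\ref{xi})
on $[t,T]$ with $\xi_t=p$. The coefficients are bounded, so $\sup_s|\xi_s|$ has
all moments. The drift of $|\xi|^2$ is at most $c(\Gamma)|\xi|^2$ in absolute
value, so
\[
e^{-c(\Gamma)T}\leq\E\left[|\xi_T|^2\mid\cF_t\right]\leq e^{c(\Gamma)T}.
\]
The stochastic integral in (\ref{ito}) is a martingale, by the
Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities. In case (a) the drift
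in (\ref{ito}) is nonnegative, whence
\[
p'X(t)p\leq\E\left[\xi_T'X(T)\xi_T\mid\cF_t\right]\leq\kappa e^{c(0)T}.
\]
In case (b) the drift vanishes, whence
\[
p'X(t)p=\E\left[\xi_T'X(T)\xi_T\mid\cF_t\right]\geq\delta e^{-c(\Gamma)T}.
\]
By continuity these bounds hold almost surely for all $t$ and $p$ at once.
\end{proof}

\section{Proof of Theorem \protect\ref{main}}\label{s:proof}

We use the theorem of Pardoux and Peng \cite{PP} (see also
\cite[Chapter 4]{Zhang}) in the following form. Let $f(t,\omega,x,z)$ be
progressively measurable and uniformly Lipschitz in $(x,z)$, with $f(t,0,0)=0$.
Let $\eta$ be square integrable and $\cF_T$-measurable. Then the BSDE
$dX=Z\,dW+f(t,X,Z)\,dt$, $X(T)=\eta$, with values in a Euclidean space, has a
unique square integrable solution, and $\E\sup_t|X|^2<\infty$.

By (ii), $R(T)$ is bounded. Hence so are
$R(t)=\E[R(T)-\int_t^TF\,ds\mid\cF_t]$ and $\tQ$.

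\medskip\noindent\emph{The inverse equation.}
Let $K>0$ be an It\^{o} process with $dK=\tL\,dW+\mu\,dt$, and put $X=K^{-1}$
and $Z=-X\tL X$. It\^{o}'s formula gives
\[
dX=Z\,dW+\left[X\tL X\tL X-X\mu X\right]dt .
\]
If $\mu$ is the drift in (\ref{Keq}), the bracket equals
\[
X\tL X\tL X+\tA X+X\tA'+X\tQ X-(B+X\tL)X(B'+\tL X)=\cL(X,Z)+X\tQ X .
\]
Conversely, the bracket determines $\mu$. So for positive definite $K=X^{-1}$,
equation (\ref{Keq}) and its terminal condition are equivalent to
\begin{equation}\label{inv}
dX=Z\,dW+\left[\cL(X,Z)+X\tQ X\right]dt,\qquad X(T)=\eta .
\end{equation}

\noindent\emph{Existence.}
For $N>0$ let $\rho(x)=N/\max(N,|x|)$. The map $x\mapsto\rho(x)x$ is the
projection of $\Sn$ onto the ball of radius $N$, so it is bounded and Lipschitz.
Therefore the BSDE
\begin{equation}\label{cut}
dX=Z\,dW+\left[\cL(X,Z)+\rho(X)^2X\tQ X\right]dt,\qquad X(T)=\eta ,
\end{equation}
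has a Lipschitz generator and a unique square integrable solution in $\Sn$. The
process $S=\rho(X)^2X\tQ X$ is bounded and nonnegative. It also equals
$X\Gamma+\Gamma'X$ for the bounded process $\Gamma=\frac12\rho(X)^2\tQ X$. Both
parts of Lemma \ref{bounds} apply and give
\[
\delta e^{-c(\Gamma)T}I\leq X\leq\kappa e^{c(0)T}I .
\]
The upper bound does not depend on $N$. Choose $N=\sqrt{n}\,\kappa e^{c(0)T}$.
Then $|X|\leq N$, so $\rho(X)=1$ and $(X,Z)$ solves (\ref{inv}). The process
$K=X^{-1}$ is positive definite and bounded, and so is its inverse. Thus
$P=K-R$ and $\Lambda=-KZK-G$ are square integrable and solve
(\ref{sre})--(\ref{con}).

\medskip\noindent\emph{Uniqueness.}
A solution with $X=K^{-1}$ bounded gives a square integrable solution $(X,Z)$ of
(\ref{inv}), with $Z=-X(\Lambda+G)X$. It solves (\ref{cut}) for all large $N$.
Two such solutions therefore solve the same Lipschitz BSDE, and they coincide.
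\ \rule{0.5em}{0.5em}

\section{Discussions and Examples}\label{s:disc}

We first justify the three corrections. In each example $n=1$ and
$A=B=C=Q=G=0$, so that (\ref{sre}) is $dP=\Lambda\,dW+\Lambda^2K^{-1}dt$.

\begin{example}\label{ex:sign}\upshape
Let $T=2$, $R(t)=t$ and $H=-1$. Then $\tR=0$ and $\eta=1$, and the expression
(\ref{Qt}) with $+F$ in place of $-F$ equals $1$. A solution would satisfy
$P(0)\leq H-\int_0^T\Lambda\,dW$. Taking expectations gives $K(0)=P(0)\leq-1$,
which contradicts (\ref{con}).
\end{example}

\begin{example}\label{ex:none}\upshape
Let $R=0$ and $H=\min(1,|W_T|)$. Conditions (i) and (ii) hold. For any solution,
$X=1/P$ is a positive local martingale by (\ref{inv}), so
$\E[1/H]\leq X(0)<\infty$. But $\E[1/H]=\infty$, so there is no solution.
\end{example}

\begin{example}\label{ex:two}\upshape
Let $R=0$ and $H=1$. Conditions (i)--(iii) hold, and $(P,\Lambda)=(1,0)$ is a
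solution. The process $1+\int_0^t(T-s)^{-1/2}dW_s$ is a time-changed Brownian
motion whose clock tends to infinity as $t\uparrow T$. It therefore first
vanishes at a time $\tau<T$. Put
\[
Z_t=(T-t)^{-1/2}\mathbf{1}_{\{t\leq\tau\}},\qquad X_t=2+\int_0^tZ\,dW,\qquad
P=\frac1X,\qquad \Lambda=-ZP^2 .
\]
Then $0<P\leq1$, $P(T)=1$ and $dP=\Lambda\,dW+\Lambda^2P^{-1}dt$. Localisation
gives $\E\int_0^T\Lambda^2dt\leq\E\int_0^T\Lambda^2P^{-1}dt\leq1$. So
$(P,\Lambda)$ is a second bounded solution, with $P(0)=1/2$.
\end{example}

We now assume only (i) and (ii). The method is the usual one of verification and
monotone approximation of the terminal value; compare \cite[Section 2]{AKPP}.
Recall that if $\Gamma$ has bounded paths, then (\ref{xi}) has a fundamental
matrix which is continuous and invertible on $[0,T]$.

\begin{lemma}\label{comp}
Let $(X,Z)$ and $(\bar X,\bar Z)$ be $\Sn$-valued and satisfy the differential
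equation in (\ref{inv}), with no moment assumption on $Z$ or $\bar Z$. If $X>0$,
$\bar X$ is bounded and $X(T)\geq\bar X(T)$, then $X\geq\bar X$ on $[0,T]$.
\end{lemma}

\begin{proof}
Solve (\ref{xi}) with $\Gamma=\tQ X$ and $\xi_0=p\in\mathbb{R}^n$. By
(\ref{ito}), $\xi'X\xi+\int_0^t\xi'X\tQ X\xi\,ds$ is a nonnegative local
martingale, so $\E\int_0^T\xi'X\tQ X\xi\,ds\leq p'X(0)p$. Since
$|\Gamma\xi|^2\leq|\tQ|\,\xi'X\tQ X\xi$, the process $\Gamma\xi$ is square
integrable. Reading (\ref{xi}) as an equation with bounded coefficients and
forcing term $-\Gamma\xi$, we obtain $\E\sup_t|\xi_t|^2<\infty$.

Now apply (\ref{ito}) to $Y=X-\bar X$, for which $S=X\tQ X-\bar X\tQ\bar X$. The
drift of $\xi'Y\xi$ is $-\xi'Y\tQ Y\xi\leq0$. Moreover
$\xi'Y\xi\geq-\xi'\bar X\xi$, which is bounded below by an integrable variable.
By Fatou's lemma $\xi'Y\xi$ is a supermartingale. Its terminal value is
nonnegative, so it is nonnegative throughout. As $p$ is arbitrary and the
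fundamental matrix is invertible, $Y\geq0$.
\end{proof}

In particular, the solution in Theorem \ref{main} is the largest of all
solutions. For $m\geq1$ the terminal value $H+I/m$ satisfies (ii) and (iii). Let
$P_m$ be the corresponding solution from Theorem \ref{main}, and let $(X_m,Z_m)$
be the associated solution of the inverse equation, so that $X_m=(R+P_m)^{-1}$.
Let $\Phi$ be the fundamental matrix of (\ref{xi}) for $\Gamma=0$.

\begin{proposition}\label{unbdd}
Suppose that \textup{(i)} and \textup{(ii)} hold.
\begin{itemize}
\item[\textup{(a)}] The sequence $P_m$ decreases, and every solution of the SRE
satisfies $P\leq P_m$ for all $m$. In particular $P+R$ is bounded.
\item[\textup{(b)}] The SRE has a solution if and only if
$\sup_{m,t}|X_m(t)|<\infty$ almost surely. In that case $\lim_mP_m$ is the
largest solution.
\item[\textup{(c)}] A solution exists if $\E\tr(\Phi_T'\eta\Phi_T)<\infty$, and
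so whenever $\E|\eta|^q<\infty$ for some $q>1$. If $\tQ=0$, the first of these
conditions is also necessary.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma \ref{comp} gives $X_m\leq X_{m+1}$, and $X_m\leq(R+P)^{-1}$ for every
solution. This proves (a) and the necessity in (b).

Suppose that the supremum in (b) is finite, and let $X=\lim_mX_m$. For integers
$k>\sup_m|X_m(0)|$ define the stopping times
\[
\tau_k=T\wedge\inf\{t:\textstyle\sup_m|X_m(t)|>k\}.
\]
On $[0,\tau_k]$ every $(X_m,Z_m)$ satisfies the differential equation in
(\ref{cut}) with $N=k$, and $X_m(\tau_k)\to X(\tau_k)$ boundedly. The standard
estimate for Lipschitz BSDEs \cite[Chapter 4]{Zhang}, applied with the generator
set to zero after $\tau_k$, gives
\[
\E\Big[\sup_{t\leq\tau_k}|X_m-X_l|^2+\int_0^{\tau_k}|Z_m-Z_l|^2dt\Big]
\leq c_k\,\E|X_m(\tau_k)-X_l(\tau_k)|^2
\]
with $c_k$ independent of $m$ and $l$. So the equation passes to the limit on
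$[0,\tau_k]$. Almost surely $\tau_k=T$ for large $k$. Hence $X$ is continuous
and solves (\ref{inv}) on $[0,T]$, with $\int_0^T|Z|^2dt<\infty$ almost surely.

We have $X\geq X_1\geq\varepsilon I$ for some constant $\varepsilon>0$, so
$K=X^{-1}$ is bounded and solves (\ref{Keq}). The drift of $\tr K$ is at least
$\varepsilon|KB+\tL|^2$ minus a constant. Localising and taking expectations
shows that $\tL$ is square integrable. Thus $K-R=\lim_mP_m$ is a solution, and
by (a) it is the largest.

For (c), the identity (\ref{ito}) with $\Gamma=0$ gives, as in Lemma
\ref{bounds},
\[
0\leq\Phi_t'X_m(t)\Phi_t\leq\E\left[\Phi_T'\eta\Phi_T\mid\cF_t\right].
\]
The right side and $\Phi_t^{-1}$ are continuous in $t$, so the criterion in (b)
holds. Since $\Phi_T$ has all moments, H\"{o}lder's inequality covers the case
$\E|\eta|^q<\infty$. Finally, if $\tQ=0$ and a solution exists, then
$\tr(\Phi'K^{-1}\Phi)$ is a nonnegative local martingale by (\ref{ito}). Its
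terminal value $\tr(\Phi_T'\eta\Phi_T)$ is therefore integrable.
\end{proof}

\end{document}
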